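\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\ch}{{\rm ch}\,}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\pf}{{\sc Proof:} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{Irreducibility of special representations of $p$-adic groups in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a split connected reductive group over a non-Archimedean local field whose residue field has $q$ elements and characteristic $p$. Its special (generalized Steinberg) representations are known to be irreducible and pairwise non-isomorphic in characteristic $0$ and in characteristic $p$. We determine all algebraically closed coefficient fields for which this holds. They are those in which $W(q)\prod_{k=1}^{h-2}(q^k-1)\ne0$, where $W(q)$ is the Poincar\'e polynomial of the Weyl group and $h$ is the Coxeter number. For $\GL_n$ we decide, in every characteristic, exactly which of the special representations are irreducible.
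\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Fix a non-Archimedean local field $F$, with residue field of cardinality $q$ and characteristic $p$, and a split connected reductive group $G$ over $F$. Choose a split maximal torus and a Borel subgroup $T\subset P$, with Weyl group $W$ and simple roots $\Delta$. For $J\subset\Delta$ let $P_J\supset P$ be the corresponding parabolic subgroup. The special representations of $G$ over a ring $L$ are
$$\Sp_J(G,L)=C^\infty(G/P_J,L)\Big/\sum_{\alpha\in\Delta-J}C^\infty(G/P_{J\cup\{\alpha\}},L).$$
From now on $L$ is an algebraically closed field. For other fields, read ``absolutely irreducible'' for ``irreducible''.

The $\Sp_J(G,L)$ are irreducible and pairwise non-isomorphic if $L$ has characteristic $0$, by Casselman's theorem \cite[X.4.11]{BW}. In characteristic $p$ this is the main theorem of Grosse-Kl\"onne \cite{GK} for classical root systems. Herzig \cite{He} removed the restriction on the root system, and Ly \cite{Ly} treated all reductive groups.

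In characteristic $\ell\ne0,p$ the statement can fail. Let $e$ be the order of $q$ modulo $\ell$. Positive results are known under banality hypotheses \cite{D1}. For $\GL_n$, the Steinberg representation is studied in \cite[III.2.8]{V1}, Dat \cite{D3} decomposes all $\Sp_J$ when $e=n$, and S\'echerre and Venketasubramanian \cite{SV} treat the maximal parabolic subgroups with a block of size at most two. We know of no earlier exact criterion for general $G$, nor for general $J$ in $\GL_n$.

Put $W(q)=\sum_{w\in W}q^{{\rm lg}(w)}$, where lg is the length. Let $h$ be the largest Coxeter number of an irreducible factor of the root system.\medskip

{\bf Theorem A:} {\it The $\Sp_J(G,L)$, $J\subset\Delta$, are irreducible and pairwise non-isomorphic if and only if
$$W(q)\prod_{k=1}^{h-2}(q^k-1)\ne0\quad\mbox{in }L.$$}

The condition is automatic in characteristic $0$ and $p$, where we quote the results above. For $e>h$, sufficiency is essentially the classical theory of regular characters \cite{Ro}. What is new is the exact boundary, which is neither regularity nor banality. For an irreducible root system not of type $A$ the conclusion holds at $e=h-1$, where the inducing character is singular. It fails for all $e\le h-2$, including the banal values, such as $e=23$ for $E_8$.

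One ingredient is a $p$-adic version of Steinberg's criterion \cite{St} for finite groups, which we deduce from the latter.\medskip

{\bf Theorem B:} {\it $\Sp_\emptyset(G,L)$ is irreducible if and only if $W(q)\ne0$ in $L$.}\medskip

Our second main result treats each $J$ separately for $G=\GL_n(F)$. Identify $\Delta$ with $\{1,\dots,n-1\}$ and put $S=\Delta-J$. Set $\sigma_i=1$ for $i\in S$, $\sigma_i=0$ for $i\in J$, and $\sigma_0=\sigma_n=\frac12$. For $0<k<n$ consider the sequence
$$f_k(i)=\sigma_i+\sigma_{i+1}+\dots+\sigma_{i+k-1}\qquad(0\le i\le n-k+1).$$
Call it {\it tame} if it is monotone, or if it decreases to the value $0$ and then increases. Monotonicity is always meant in the weak sense.\medskip

{\bf Theorem C:} {\it Let $G=\GL_n(F)$, let $L$ have characteristic $\ell\ne0,p$, and let $J\ne\Delta$.

(a) If $e\nmid n$, then $\Sp_J(G,L)$ is irreducible if and only if $f_k$ is tame for every positive multiple $k<n$ of $e$.

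(b) If $e\mid n$ (for instance if $e=1$), then $\Sp_J(G,L)$ is irreducible if and only if $\ell\nmid n/e$ and one of the sets $S$, $n-S$ equals $\{e,2e,\dots,re\}$ with $r<\ell$.}\medskip

For example, let $e\nmid n$ and $S=\{a\}$ with $a\le n/2$. Then the functions on the Grassmannian modulo constants form an irreducible representation if and only if $e$ divides none of $n-a+1,\dots,n$.

The proofs start from the Gram determinants of a contravariant form on a lattice in the Iwahori invariants (Proposition \ref{jan}). This is Jantzen's method, in the form used for Specht modules by James and Mathas \cite{JM}. For Theorem A it is combined with a lemma on the roots of height $e$. For Theorem C we evaluate the resulting sum as a signed sum over the local extrema of the $f_k$ (Proposition \ref{cross}), and then control the cancellation in this sum (Proposition \ref{nec}). We also use the multisegment classification \cite{V2,MS}, Carter's criterion \cite{JM}, and a theorem of Kang, Kashiwara, Kim and Oh \cite{K1,K2}. These are stated in section \ref{gln}.

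\section{Root systems and permutations}

This section is combinatorial. Lemma \ref{roots} is used for Theorem A, and the rest for Theorem C. We write $[\,\cdot\,]$ for the truth value, $1$ or $0$, of a statement.

Let $R$ be a reduced root system with basis $\Delta$ and Weyl group $W$, and put
$$W^J=\{w\mid w(J)>0\},\qquad V^J=\{w\in W^J\mid w(\Delta-J)<0\}.$$
We identify $w$ with the chamber on which exactly the roots $\beta$ with $w\beta>0$ are positive. The neighbours of $w$ are then the $sw$ with $s$ a simple reflection, and $V^J$ is the set of chambers in a convex cone. Let $W_e$ be generated by the reflections in the roots whose height is divisible by $e$.

\begin{lem}\label{roots}
Let $R$ be irreducible, let $3\le e\le h-2$, and suppose that $e$ divides no degree of $W$. Then one of the following holds.

(a) Two distinct simple roots are conjugate under $W_e$.

(b) Some $V^J$ contains neighbours $w$, $sw$, separated by a root of height $e+1$, with $wW_e\cap V^J=\{w\}$ and $swW_e\cap V^J=\{sw\}$.
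\end{lem}

\pf Let $R$ be simply laced. Join two roots of height $j\ge2$ if they lie below a common root of height $j+1$. This graph is connected, by descending induction on $j$. Indeed, every positive root other than the highest lies below a root of the next height, and two joined roots $\gamma-\alpha$, $\gamma-\alpha'$ lie above the root $\gamma-\alpha-\alpha'$. So if there are two roots of height $e$, there is a root $\beta+\alpha=\beta'+\alpha'$ with $\beta,\beta'$ of height $e$ and $\alpha\ne\alpha'$ simple. Then $s_\beta\alpha=s_{\beta'}\alpha'$, which is (a).

In types $B_r$ and $C_r$ the hypotheses say that $e$ is odd and $r<e\le2r-3$. Then $i=r-(e-1)/2$ lies in $[2,r-2]$. We use Bourbaki's notation. In type $C_r$ the roots $2\epsilon_i$ and $\epsilon_{i-1}+\epsilon_{i+1}$ have height $e$, and the product of their reflections sends $\alpha_{i-1}$ to $\alpha_i$. In type $B_r$ the roots $\epsilon_i+\epsilon_{i+1}$ and $\epsilon_{i-1}+\epsilon_{i+2}$ send $\alpha_{i-1}$ to $\alpha_{i+1}$ in the same way. In type $F_4$ we have $e\in\{5,7,9,10\}$. For $e=5$ use $s_{1342}s_{1121}\alpha_1=\alpha_2$, and for $e=7$ use $s_{1222}s_{1231}\alpha_4=\alpha_3$.

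There remain the simply laced systems with only one root of height $e$, type $F_4$ with $e=9,10$, and type $G_2$ with $e=4$. In the first case $e$ exceeds the second largest exponent, which is at least $h/2$. So in all cases $W_e=\{1,s_\beta\}$, where $\beta$ is a long root of height $e$ and is not the highest root. Choose simple roots $\alpha,\alpha'$ with $s_\beta\alpha=\alpha+\beta=:\gamma$ and $s_\beta\alpha'=\alpha'-\beta$.

On $\ker\gamma$ we have $s_\beta\alpha'=\alpha'+\alpha$. There is a point of $\ker\gamma$, on no other wall, at which $\alpha'$ and $\alpha'+\alpha$ have opposite signs. In rank at least three this holds because $\alpha,\alpha',\gamma$ are linearly independent. In type $G_2$ it holds because $\gamma=3\alpha'+2\alpha$. The two chambers at this point lie in the same $V^J$, and right multiplication by $s_\beta$ changes their sign at $\alpha'$. This is (b).\eop

For the rest of the section fix $e\ge2$ and $S\subset\{1,\dots,n-1\}$. Congruences are modulo $e$, and $k$ is a positive multiple of $e$. The {\it rows} of $S$ are the intervals $(a,b]$ where $a<b$ are consecutive elements of $S\cup\{0,n\}$.

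Call a set $U$ of positive integers {\it flush} if $i\in U$ and $i\ge e$ imply $i-e\in U$. A flush set contains no multiple of $e$. From $f_k(i+1)-f_k(i)=\sigma_{i+k}-\sigma_i$ we read off:
\begin{equation}\label{valley}
\parbox{0.86\textwidth}{If $(a,b]$ is a row with $b-a>k$, and $S\cap[1,a]$ and $(n-S)\cap[1,n-b]$ are flush, then $f_k$ decreases to $0$ and then increases. For $k=e$ the converse holds.}
\end{equation}

Let $\mathcal A$ be the $\mathbb Q$-vector space spanned by the words in $\Z/e$, with the shuffle product. Consider a system of strict inequalities between variables $x_a$, $a\in\Z$. Its {\it character} is the sum, over the total orderings of its variables which satisfy it, of the word of indices modulo $e$, read in increasing order of the variables. The character of a disjoint union is the product of the characters.

Write $<_0$ for $<$ and $<_1$ for $>$. The {\it ribbon} of $S$ is the system $x_i<_{\sigma_i}x_{i+1}$, $1\le i<n$. Let $A$ be its character. For $k\le n$ let $B_k$ be the same sum with each ordering weighted by
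$${\rm inv}_{k-1}-2\,{\rm inv}_k+{\rm inv}_{k+1},\qquad{\rm inv}_j=|\{a\mid x_{a+j}<x_a\}|.$$
In particular, if $e\mid n$ then $B_n$ is the character of the ribbon together with $x_n<x_1$.

For $1\le i\le n-k$ let $Y_i$ be the system obtained from the ribbon by replacing its inequalities number $i$ and $i+k$ by
$$x_{i+k}<_{\sigma_i}x_{i+1},\qquad x_i<_{\sigma_{i+k}}x_{i+k+1}.$$
Conditions involving $x_{n+1}$ are void. Thus $Y_i$ is the disjoint union of a ribbon of length $n-k$ and a {\it cycle} of length $k$ with signs $\sigma_i,\dots,\sigma_{i+k-1}$. Let $y_i$ be its character, and put $y_0=y_{n-k+1}=0$.

\begin{pro}\label{cross}
For $k<n$ we have
$$B_k=\sum_{i:\ f_k(i+1)<f_k(i)}(y_{i+1}-y_i)=\sum_{\rm minima}y_i-\sum_{\rm maxima}y_i.$$
The last two sums run over the interior local extrema of $f_k$, an extremal plateau being counted once. If $f_k$ is tame then $B_k=0$.
\end{pro}

\pf Put $x_0=-\infty$ and $x_{n+1}=+\infty$. For $0\le i\le n-k$ write
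$$(a,a',b,b')=(x_i,x_{i+1},x_{i+k},x_{i+k+1}),\qquad\sigma=[i\in S],\quad\tau=[i+k\in S].$$
The weight defining $B_k$ is the sum over $i$ of $\omega=[b'<a]+[b<a']-[b<a]-[b'<a']$. Set
$$\Pi=[a<_\sigma a'][b<_\tau b'],\quad\Pi^-=[a<_\tau b'][b<_\sigma a'],\quad\Pi^+=[a<_\sigma b'][b<_\tau a'].$$
Then
\begin{equation}\label{four}
\omega\Pi=[a<b]\Pi^--[b'<a']\Pi^++[\sigma>\tau](\Pi^+-\Pi^-),
\end{equation}
because both sides take the following values and vanish at all other orderings:
$$\begin{array}{c|c|c}(\sigma,\tau)&+1&-1\\\hline
(0,0)&a<b<a'<b'&b<a<b'<a'\\
(0,1)&b'<a<b<a'&a<b'<a'<b\\
(1,0)&b<a'<b'<a&a'<b<a<b'\\
(1,1)&a'<b'<a<b&b'<a'<b<a\end{array}$$
Impose the remaining inequalities of the ribbon and sum over all orderings. For $i\ge1$, $\Pi^-$ gives the system $Y_i$. For $i<n-k$, $\Pi^+$ gives $Y_{i+1}$ after interchanging $x_{i+1}$ and $x_{i+k+1}$, whose indices are congruent.

Let $u_i$ be the character of $Y_i$ together with $x_i<x_{i+k}$. By (\ref{four}), an index $0<i<n-k$ contributes $u_i-u_{i+1}+[\sigma>\tau](y_{i+1}-y_i)$. The index $0$ contributes $[k\notin S]y_1-u_1$, and the index $n-k$ contributes $u_{n-k}-[n-k\in S]y_{n-k}$. Adding up gives the first formula.

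If $f_k(i+1)=f_k(i)$ then $\Pi^+=\Pi^-$, so $y_{i+1}=y_i$. This gives the second formula. Finally $y_i=0$ if $f_k(i)=0$, since then no ordering satisfies the cycle.\eop

Let $z(a,b)$ be the word $(a+1,\dots,b)$ modulo $e$. Expanding $[x>x']=1-[x<x']$ gives
\begin{equation}\label{expand}
A=\sum_{U\subset S}(-1)^{|S-U|}\prod_{\text{rows }(a,b]\text{ of }U}z(a,b).
\end{equation}
The cycle in $Y_i$ has the same kind of expansion, over the {\it non-empty} subsets $U$ of $S\cap[i,i+k-1]$ at which it is cut.

Pair $\mathcal A$ with the free associative algebra on $\Z/e$. Represent the latter by infinite matrices, the letter $t$ acting as $E(t-1,t)$, where $E(a,b)=\sum_{j\in\Z}E_{a+je,b+je}$. Then $\langle z(a,b),\xi\rangle$ is the $(a,b)$ entry of $\xi$.

The letters generate the positive part of the loop algebra of $\mathfrak{sl}_e$. So there are Lie polynomials, homogeneous in each letter, which act as follows:
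$$\xi(a,b)\mapsto E(a,b)\quad(a<b,\ a\not\equiv b),\qquad\eta_k(t,t')\mapsto E(t,t+k)-E(t',t'+k).$$
A product of Lie polynomials is evaluated on a shuffle product by distributing its factors in all order-preserving ways. In particular, a single Lie polynomial vanishes on products of elements of positive degree.

Fix positive numbers $\nu(k)$ and consider the condition
\begin{equation}\label{star}
\sum_{k\le n}\nu(k)B_k=cA\quad\mbox{for some }c\in\mathbb Q.
\end{equation}
We say that two distinct rows {\it cross} if, after translation by multiples of $e$, they are $(a,b]$ and $(a',b']$ with $a<a'<b<b'$.

\begin{pro}\label{nec}
Suppose that (\ref{star}) holds, that no two rows cross, and that for some residue $t_0$ there is no row $(j,j+1]$ with $j\equiv t_0$. If $e\nmid n$ then all $f_k$ are tame. If $e\mid n$ then $S\subset e\Z$.
\end{pro}

\pf {\it Step 1.} If $e\nmid n$, pairing (\ref{star}) with $\xi(0,n)$ gives $c=0$. If $e\mid n$, pairing with the $\eta_n(t,t')$ shows that
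\begin{equation}\label{lin}
\nu(n)\,|S\cap(t+e\Z)|+c\,[t\equiv0]\quad\mbox{is independent of }t.
\end{equation}
Let $(a,b]$ be a longest row. Since no rows cross, we have:

(i) Every $j\in[1,n-1]$ outside the open interval $(a,b)$ which is congruent to $a$ or $b$ lies in $S$. In particular, no other row has length greater than $e$.

(ii) Distinct rows $(a',b']$, $(a'',b'']$ of length at least $2$ never satisfy $b''\equiv a'+1$.

{\it Step 2. Claim: $S\cup\{0\}$ or $S\cup\{n\}$ misses a residue class.}

Suppose not. Then some row has left end congruent to $t_0$, and some row has right end congruent to $t_0+1$. Neither has length $1$, so they coincide by (ii). This row has length greater than $e$, so it is $(a,b]$, and $b\equiv a+1$. If $a\ge e$, then (i) shows that $(a-e,a-e+1]$ is a row, contrary to the choice of $t_0$. So $a<e$, and likewise $n-b<e$.

Put $k=b-a-1+e$. Since $S\cup\{0\}\subset[0,a]\cup[b,n-1]$ has at least $e$ elements, we get
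$$b\le k\le n,\qquad n-k=a+1+(n-b)-e\le a<e.$$
Smaller multiples of $e$ contribute nothing to (\ref{star}), by (\ref{valley}). Hence $\nu(k)B_k=cA$.

If $k=n$, then $S$ meets each non-zero class once and misses the zero class. So (\ref{lin}) gives $c=\nu(n)$, that is, $B_n=A$. This is false: some $\sigma_j$ vanishes, so some ordering of the ribbon has $x_1<x_n$.

If $k<n$, then $e\nmid n$ and so $B_k=0$. The set $S$ meets the classes of $0$ and $n$, which forces $k\in S$ and $n-k\in S$. Thus $f_k$ starts upwards and ends downwards, and has one more maximum than minima. Pair $y_i$, for $1\le i\le n-k$, with
$$\xi(0,n-k)\,\xi(a,a+1)\,\xi(a+1,a+k).$$
The ribbon in $Y_i$ has the letters $1,\dots,n-k$, so it must receive the first factor alone. The window $[i,i+k-1]$ contains $a$ and $a+1$. Here $a$ is the only element of $S$ in its class, and $a+1\notin S$. So in the expansion of the cycle only the term $z(a,a+k)$ contributes. The pairing is therefore $(-1)^{|S|-1}$ for every $i$, and $B_k\ne0$. This proves the claim.

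If $e\mid n$, the missed class is non-zero, and (\ref{lin}) gives $S\subset e\Z$.

{\it Step 3.} Let $e\nmid n$ and fix $k<n$. For $1\le i\le n-k$ let $m_i(t)$ be the number of elements of $S\cap[i,i+k-1]$ congruent to $t$, and put $m_0=m_{n-k+1}=0$. Pair (\ref{star}) with $\xi(0,n-k)\eta_k(t,t')$. The first factor has degree not divisible by $e$, so it goes to the ribbon, and only $B_k$ contributes. We find that
$$Q(t)=\sum_{i:\ f_k(i+1)<f_k(i)}\bigl(m_{i+1}(t)-m_i(t)\bigr)$$
is independent of $t$. By Step 2 it is zero.

Put $\epsilon=[k\notin S]$ and $\epsilon'=[n-k\in S]$. Each class modulo $k$ in $[1,n-1]$ gives a non-empty binary sequence $\sigma_j,\sigma_{j+k},\dots$. Let $N_{10}$ and $N_{01}$ count its descents and ascents. Then $Q(t)$ is the sum, over the classes contained in $t+e\Z$, of the terms
$$\epsilon\,\sigma_{\rm first}-\epsilon'\sigma_{\rm last}-N_{10}.$$
If $(\epsilon,\epsilon')=(1,1)$, the term is $-N_{01}$. All terms then vanish, and $f_k$ decreases. If $(\epsilon,\epsilon')=(0,0)$, the term is $-N_{10}$, and $f_k$ increases. The case $(0,1)$ cannot occur: no term is positive, and the term of $n-k$ is negative.

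In the case $(1,0)$ the term is $\sigma_{\rm first}-N_{10}$. Suppose $b-a\le k$. By (i), each sequence contributing to $Q(a)$ has at most one zero, so its term is non-negative. The class of $a$ modulo $k$ has no zero and contributes $1$. This contradicts $Q(a)=0$, so $b-a>k$. Then every sequence has a zero inside $(a,b)$, so no term is positive. Hence all terms vanish, and every sequence has the form $1\cdots1\,0\cdots0\,1\cdots1$, the blocks of ones being possibly empty. So $f_k$ decreases to $f_k(a+1)=0$ and then increases.\eop

\begin{lem}\label{hook}
Let $n=Ne$ and $S=\{e,\dots,re\}$ with $r\ge1$. Then (\ref{star}) implies $\sum_{j=1}^r\nu(je)=r\,\nu(n)$.
\end{lem}

\pf Both sides of (\ref{star}) are polynomials in the $z_j=z(0,je)$. These are algebraically independent. Indeed, pairing with $\exp\sum_jt_j\eta_{je}(0,1)$ is a ring homomorphism, and it sends $z_j$ to the coefficient of $x^j$ in $\exp\sum_it_ix^i$.

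The coefficient of $z_N$ gives $c=-r\nu(n)$. For $r<j<N$ the sequence $f_{je}$ is tame. For $j\le r$ it has one interior maximum, at $i=1$, and any interior minimum has value $0$. So $z_1^rz_{N-r}$ has coefficient $-1$ in $B_{je}=-y_1$. Its coefficient is $0$ in $B_n$ and $1$ in $A$. Thus $c=-\sum_{j\le r}\nu(je)$.\eop

\section{Lattices in Iwahori Hecke modules}\label{hecke}

In view of the results quoted in the introduction, we assume from now on that $L$ has characteristic $\ell\ne0,p$. We may take $L=\overline{\mathbb F}_\ell$. Let $\cO$ be the ring of Witt vectors of $L$ with $\sqrt q$ adjoined, and $K$ its fraction field. If $e=1$ we choose $\sqrt q$ to reduce to $1$. A bar denotes reduction to $L$.

Put $\nu(k)=v_\ell(q^k-1)$. If $e\ge2$, then $\ell$ is odd and is a uniformizer of $\cO$. In this case $\nu(k)=0$ for $e\nmid k$, and $\nu(je)=\nu(e)+v_\ell(j)>0$.

Let $X=X_*(T)$ and let $R\subset X$ be the system of coroots, whose basis we identify with $\Delta$. Heights are taken in $R$. Let $\chi$ be the character $\delta_P^{-1/2}$ of $X$, so that $\chi(\beta)=q^{{\rm ht}\,\beta}$ for $\beta\in R$. Let $I$ be an Iwahori subgroup adapted to $P$. Its Hecke algebra $H$ over $\cO$ has the Bernstein basis $T_w\theta_x$ ($w\in W$, $x\in X$). For $s=s_\alpha$, $\alpha\in\Delta$, we have
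\begin{equation}\label{bern}
(T_s+1)(T_s-q)=0,\qquad T_s\theta_x-\theta_{sx}T_s=(q-1)\frac{\theta_x-\theta_{sx}}{1-\theta_{-\alpha}}.
\end{equation}
The {\it weights} of a module are the generalized eigencharacters of $X$. Its character ch is their formal sum with multiplicities. The intertwiner $\varphi_s=T_s-(q-1)/(1-\theta_{-\alpha})$ satisfies
\begin{equation}\label{phi}
\varphi_s\theta_x=\theta_{sx}\varphi_s,\qquad\varphi_s^2=\frac{(q-\theta_\alpha)(q-\theta_{-\alpha})}{(1-\theta_\alpha)(1-\theta_{-\alpha})}.
\end{equation}

Let $H_J$ be generated by the $\theta_x$ and the $T_{s_\alpha}$ with $\alpha\in J$. Let $N_J$ be the $H$-module induced from the character $T_s\mapsto q$, $\theta_x\mapsto\chi(x)$ of $H_J$. Define
$$M_J=\ker\Bigl(N_J\longrightarrow\bigoplus_{\alpha\in\Delta-J}N_{J\cup\{\alpha\}}\Bigr).$$
The $T_w\otimes1$, $w\in W^J$, form a basis of $N_J$. On it $X$ acts triangularly, with diagonal entries $w\chi$ which are distinct over $K$. Let $v_w\in N_J\otimes K$ be the eigenvector equal to $T_w\otimes1$ plus terms of smaller length. Comparing weights, we see that the $v_w$ with $w\in V^J$ form a basis of $M_J\otimes K$.

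\begin{lem}\label{basis}
(a) $M_J$ has an $\cO$-basis $(m_w)_{w\in V^J}$ such that $m_w-v_w$ is a $K$-linear combination of $v_y$ with ${\rm lg}(y)<{\rm lg}(w)$. It is generated over $H$ by an eigenvector of $X$.

(b) $\overline M_J$ and $\Sp_J(G,L)^I$ have the same composition factors.
\end{lem}

\pf (a) Let $w_1$ be the longest element of $W_{\Delta-J}$, and put
$$C=\sum_{y\in W_{\Delta-J}}(-q)^{{\rm lg}(w_1)-{\rm lg}(y)}T_y.$$
This is right divisible by $T_{s_\alpha}-q$ for each $\alpha\notin J$, so $C\otimes1\in M_J$. Each $w\in V^J$ is a product $uw_1$ with lengths adding. Put $m_w=T_uC\otimes1$. Its leading term is $T_w\otimes1$, so the $m_w$ span a direct summand of $N_J$ of rank $|V^J|$, which must be $M_J$. The generator $m_{w_1}$ equals $v_{w_1}$.

(b) By the theory of Borel and Casselman, with the usual normalization of the $\theta_x$, the module $\Sp_J(G,K)^I$ is the constituent of the multiplicity free module $N_\emptyset\otimes K$ with weights $w\chi$, $w\in V^J$ (see \cite{Ro}). So it is $M_J\otimes K$. By \cite[Theorem 2.4, Corollary 2.5]{GK}, $\Sp_J(G,\cO)^I$ is a lattice in it with reduction $\Sp_J(G,L)^I$. Now apply the Brauer--Nesbitt principle.\eop

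Assume $e\ge2$, and put
$$d(w)=\sum_{{\rm ht}\,\beta\ge2,\ w\beta<0}\bigl(\nu({\rm ht}\,\beta-1)-2\nu({\rm ht}\,\beta)+\nu({\rm ht}\,\beta+1)\bigr),\qquad D_J=\sum_{w\in V^J}d(w)\cdot w\overline\chi.$$

\begin{pro}\label{jan}
(a) If $\overline M_J$ is simple, then $D_J$ is a rational multiple of $\ch\overline M_J$.

(b) Conversely, let $D_J$ be such a multiple. Suppose that the head or the socle of $\overline M_J$ is a simple module $M_0$, and that $\ch M_0$ is not in the $\mathbb Q$-span of the characters of the remaining factors of a composition series. Then $\overline M_J$ is simple.
\end{pro}

\pf Let $w,sw\in V^J$ with ${\rm lg}(sw)>{\rm lg}(w)$. They are separated by a root of some height $j\ge2$. By (\ref{phi}),
$$\varphi_sv_w=v_{sw},\qquad\varphi_sv_{sw}=b_jv_w,\qquad b_j=\frac{q(q^{j-1}-1)(q^{j+1}-1)}{(q^j-1)^2}.$$
If $w\in V^J$ and $sw\notin V^J$, then $\varphi_sv_w=0$. Define a bilinear form on $M_J\otimes K$ by making the $v_w$ orthogonal, with $(v_w,v_w)=\prod b_{{\rm ht}\,\beta}$, the product being over the roots in the definition of $d(w)$. Then all $T_s$ and $\theta_x$ are self-adjoint, and $(v_w,v_w)$ has valuation $d(w)$.

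The lattice $M_J$ is the orthogonal direct sum of sublattices $M_{J,\lambda}$ indexed by the weights $\lambda$ of $\overline M_J$. The projections of the $m_w$ with $w\overline\chi=\lambda$ form a basis of $M_{J,\lambda}$, and this basis is unitriangular with respect to the corresponding $v_w$. So the valuation of the Gram determinant of $M_{J,\lambda}$ is the coefficient of $\lambda$ in $D_J$. For the dual lattice the valuations change sign.

Let $\Lambda$ be $M_J$ or its dual lattice, and scale the form so that $(\Lambda,\Lambda)=\cO$. Let $\overline\Lambda^j$ be the image in $\overline\Lambda$ of $\{x\in\Lambda\mid(x,\Lambda)\subset\ell^j\cO\}$. For $j\ge1$ these are proper submodules. Elementary divisors give
$$\sum_{j\ge1}\ch\overline\Lambda^j=\pm D_J+c\,\ch\overline M_J\qquad\mbox{for some }c\in\Z.$$
This proves (a).

For (b), choose $\Lambda$ so that $\overline\Lambda$ has a simple head with character $\ch M_0$. This is possible because duality preserves characters. The left hand side involves only the remaining composition factors, while the right hand side is a multiple of $\ch\overline\Lambda$. So both vanish, and $\overline\Lambda$ is self-dual. Its socle is therefore simple with character $\ch M_0$. By hypothesis the socle is not among the remaining factors, so $\overline\Lambda$ is simple.\eop

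\begin{lem}\label{rank1}
Let $e\ge2$, let $\lambda:X\to L^\times$ be a character, let $\alpha\in\Delta$, and let $M$ be a finite dimensional $\overline H$-module. If $\lambda(\alpha)\notin\{1,q,q^{-1}\}$, then $\lambda$ and $s_\alpha\lambda$ have the same multiplicity in $M$. If $\lambda(\alpha)=1$, then the multiplicity of $\lambda$ is not $1$.
\end{lem}

\pf The first statement follows from (\ref{phi}). In the second case $s_\alpha\lambda=\lambda$, so the weight space is stable under $T_{s_\alpha}$. If it were a line, (\ref{bern}) with $x=\alpha$ would give $2(q-1)=0$.\eop

\section{Irreducibility away from the residual characteristic}

Write $\Sp_J=\Sp_J(G,L)$. By \cite[Theorem 2.4]{GK} it is the reduction of a lattice in $\Sp_J(G,K)$. By \cite[II.5.11]{V1} it therefore has finite length, and in the Grothendieck group
\begin{equation}\label{groth}
C^\infty(G/P_J,L)=\sum_{J'\supset J}\Sp_{J'}.
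\end{equation}
Let $I_1$ be the pro-$p$ radical of $I$. Taking $I_1$-invariants is exact, being given by an idempotent. On subquotients of $C^\infty(G/P,L)$ it agrees with taking $I$-invariants, compatibly with the Hecke operators. Hence an irreducible subquotient $V$ with $V^I\ne0$ has $V^I$ simple, and is determined by $V^I$.

Recall that $W(q)=\prod_i(q^{d_i}-1)/(q-1)$, where the $d_i$ are the degrees of $W$.

\begin{lem}\label{iwa}
If $W(q)\ne0$ in $L$, then every non-zero subquotient $V$ of $C^\infty(G/P,L)$ has $V^I\ne0$. In particular, $\Sp_J$ is then irreducible as soon as $\overline M_J$ is simple.
\end{lem}

\pf The representations of level zero form a direct factor of the smooth category, and it contains $C^\infty(G/P,L)$ (\cite[II.5]{V1}, \cite[Appendix A]{D2}). So $V$ has non-zero invariants under the pro-$p$ radical of some parahoric subgroup containing $I$. Let $\Gamma$ be the reductive quotient of this subgroup, and let $B\supset U$ be the images of $I\supset I_1$. These invariants form a subquotient of a sum of copies of $Y=L[\Gamma/B]$.

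A simple submodule $Y_0\subset Y$ has non-zero $U$-coinvariants, hence non-zero $U$-invariants. It is therefore enough to show that $Y$ is semisimple.

The Weyl group $W'$ of $\Gamma$ is a reflection subgroup of $W$, so $W'(q)$ divides $W(q)$. If $e>1$, it follows that $\ell\nmid|\Gamma|$. If $e=1$, it follows that ${\rm End}_\Gamma Y\cong L[W']$ is semisimple. Since $Y^U=Y^B$, each simple submodule $Y_0$ is the image of an endomorphism of $Y$, hence of an idempotent one. So $Y$ is semisimple in both cases.\eop

{\sc Proof of Theorem B:} As $\overline M_\emptyset$ is a line, sufficiency follows from Lemma \ref{iwa}.

Conversely, let $\Sp_\emptyset$ be irreducible. The double cosets of $I_1$ act on $\Sp_\emptyset(G,\Z)^I$ by integers. These are unchanged by inversion, because the complex Steinberg representation is self-dual. So $\Sp_\emptyset$ and its contragredient have isomorphic non-zero $I_1$-invariants, and are isomorphic.

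Take invariants under the pro-$p$ radical of a hyperspecial subgroup, with $\Gamma\supset B\supset U$ as above. We find that the finite Steinberg module $\Sp_\emptyset(\Gamma,L)$ is self-dual. It is generated by its line of $U$-invariants, so each non-zero quotient has $U$-invariants. By duality each non-zero submodule contains this line, and the module is simple. By Steinberg's theorem \cite{St} this happens only if $\ell\nmid[\Gamma:B]=W(q)$.\eop

{\sc Proof of Theorem A:} Special representations pull back to special representations along $G^{\rm sc}\to G\to G^{\rm ad}$, and for a product of groups they are tensor products. So we may assume that $R$ is irreducible, that $G$ is adjoint for necessity, and that $G$ is simply connected for sufficiency.

{\it Necessity.} Theorem B gives $W(q)\ne0$. Suppose $e\le h-2$, so that the rank is at least two.

If $e=1$, then $\overline H=L[X\rtimes W]$ and $\overline\chi=1$. The $X$-invariants of the simple module $\overline M_J$ form a non-zero submodule, so $X$ acts trivially. The $\overline M_J$ are thus pairwise non-isomorphic simple $W$-modules, and they are the composition factors of $L[W]$. As $\ell\nmid|W|$, this forces $W$ to be abelian, a contradiction.

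If $e>1$, then $e$ divides no degree. So $e\ge3$, and Lemma \ref{roots} applies. As $G$ is adjoint, ${\rm Hom}(X,L^\times)$ is a maximal torus of a simply connected group with root system $R$. By Steinberg's connectedness theorem, the stabilizer of $\overline\chi$ in $W$ is $W_e$.

In case (a) of the lemma, let $u\alpha=\alpha'$ with $u\in W_e$. The representation $C^\infty(G/P_{\{\alpha\}},L)$ is the normalized induction of an unramified character of the Levi subgroup. This character is determined by its restriction $\overline\chi\delta_\alpha^{1/2}$ to $T$, where $\delta_\alpha$ is the modulus of the Borel subgroup of that Levi subgroup. Conjugation by $u$ carries this datum to the one for $\alpha'$. The composition factors of an induced representation do not depend on the choice of parabolic subgroup with given Levi factor \cite[\S2]{MS}. So by (\ref{groth}), $\Sp_{\{\alpha\}}\cong\Sp_J$ for some $J\ni\alpha'$, a contradiction.

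In case (b), the weights $w\overline\chi$ and $sw\overline\chi$ have multiplicity one in $\overline M_J$, and $d(sw)-d(w)=\pm\nu(e)\ne0$. This contradicts Proposition \ref{jan}(a).

{\it Sufficiency.} Type $A_1$ is covered by Theorem B. In the other types the hypothesis implies that $e>h$, or that $e=h-1\ge3$ and $R$ is not of type $A$. We show:

$(*)$ $D_J$ is a multiple of $\ch\overline M_J$, and each weight of $\overline M_J$ occurs in only one factor of a composition series.

Since $\overline M_J$ is generated by an eigenvector, it then has a simple head. So Proposition \ref{jan}(b) and Lemma \ref{iwa} give the irreducibility of $\Sp_J$. Note that the stabilizer of $\overline\chi$ preserves heights modulo $e$.

If $e>h$, this stabilizer is trivial and $d=0$. Then $(*)$ is clear, and different $\overline M_J$ have different weights.

Let $e=h-1$. Let $\gamma$ be the highest root and $\alpha$ the unique simple root not orthogonal to it. Then $\beta=\gamma-\alpha=-s_\gamma\alpha$ is the only root of height $e-1$. The roots of height congruent to $0$ are $\pm\gamma$, and those of height congruent to $1$ form the set $\Delta\cup\{-\beta\}$. An element of the stabilizer which fixes $\gamma$ therefore preserves $\Delta$. So the stabilizer is $\{1,s_\gamma\}$. Moreover
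$$d(w)=\nu(e)\bigl([w\beta<0]-2[w\gamma<0]\bigr).$$
Call $w\in V^J$ {\it double} if $ws_\gamma\in V^J$. This means that $w\alpha$ and $w\beta$ have opposite signs.

If $\alpha\in J$, then $d/\nu(e)$ is $0$ on elements which are not double, and takes the values $1,-1$ on a double pair $\{w,ws_\gamma\}$. If $\alpha\notin J$, the corresponding values are $-1$ and $0,-2$. This proves the first half of $(*)$.

The second half concerns only the weights of double elements, which have multiplicity $2$. They are represented by the double elements with $w\gamma>0$. These fill a convex cone, whose interior walls have heights not congruent to $0$ or $\pm1$. All double elements also fill a convex cone, which meets both sides of $\ker\gamma$ if it is non-empty. So one of our representatives has $\ker\gamma$ as a wall. By Lemma \ref{rank1}, these weights all have the same multiplicity in any composition factor, and it is not $1$. This proves $(*)$.

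Finally, suppose $\overline M_J\cong\overline M_{J'}$ with $J\ne J'$. A common weight shows that, say, $J=J'\cup\{\alpha\}$. If $J=\Delta$, the dimensions differ. If $J\ne\Delta$, then $V^J$ contains a double element, because $\beta$ involves every simple root other than $\alpha$. Its weight does not occur in $\overline M_{J'}$. Both cases are contradictory.\eop

\section{The general linear group}\label{gln}

Let $G=\GL_n(F)$ and $S=\Delta-J\ne\emptyset$. The outer automorphism of $G$ allows us to replace $S$ by $n-S$. We first state the known results that we need.

A segment is a non-empty interval $(a,b]$ of integers, up to translation by $e\Z$. It defines the one dimensional subrepresentation of $|\cdot|^{a+1}\times\dots\times|\cdot|^b$ of Zelevinsky. For a multisegment $\m$, let $\pi(\m)$ be the normalized induction of the tensor product of these characters. Call $\m$ {\it periodic} if it contains all $e$ translates of some segment (for $e\ge2$), or $\ell$ copies of some segment (for $e=1$). By \cite[V.9]{V2} and \cite[\S9]{MS}:

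(Z1) There is a bijection $\m\mapsto Z(\m)$ onto the irreducible representations whose supercuspidal support consists of characters $|\cdot|^i$, and $Z(\m)$ is a constituent of $\pi(\m)$. We have $Z(\m)^I=0$ if and only if $\m$ is periodic.

(Z2) If $Z(\m')$ is a constituent of $\pi(\m)$, then the multiset of right ends of $\m'$, modulo $e$, is contained in that of $\m$.

Statement (Z2) follows from the construction of $Z(\m')$. One of its Jacquet modules has a constituent whose last block is non-degenerate, with the right ends of $\m'$ as supercuspidal support. In a Jacquet module of $\pi(\m)$, such a block uses at most the last point of each segment.

Let $e\ge2$. We record the weight $w\overline\chi$ as the word $(w^{-1}(1),\dots,w^{-1}(n))$ modulo $e$. Putting $x_a=w(a)$, we get
\begin{equation}\label{dict}
\ch\overline M_J=A,\qquad D_J\in\sum_{k\le n}\nu(k)B_k+\Z A.
\end{equation}
Modules with such weights are modules over the quiver Hecke algebra of type $A^{(1)}_{e-1}$, compatibly with induction \cite{BK,Rq}. They have the following properties.

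(H1) The characters of the simple modules are linearly independent. Let $M$ be simple, $t$ a letter, and $m$ maximal such that a word of $\ch M$ begins with $t^m$. Keeping only these words and deleting the initial $t^m$ gives $m!$ times the character of a simple module (\cite{GV}, \cite[\S3.2]{KL}).

(H2) Let $M$ and $M'$ be simple, and suppose that the module induced from $M'\boxtimes M'$ is simple. Then the module induced from $M\boxtimes M'$ has a simple socle, which occurs once as a composition factor (\cite[Theorem 3.2]{K1}, \cite[Theorem 4.1.1]{K2}). The hypothesis holds if $M'$ is the character of a segment of length less than $e$, since such a segment is not linked to itself \cite[\S7]{MS}.

(H3) (Carter's criterion.) If the function $\nu(\mbox{hook length})$ is constant on each column of a partition $\lambda$, then the Specht module of $\lambda$ is simple (\cite{JM}, \cite[Theorem 5.42]{Ma}). For $e=1$ the same holds with $v_\ell$ in place of $\nu$.

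The character of a Specht module, or of a skew Specht module, is the sum of the residue sequences of its standard tableaux.

\begin{lem}\label{rows}
Let $\m$ be the multisegment of the rows of $S$.

(a) If $\Sp_J$ is irreducible, then $\m$ is not periodic and no two rows cross.

(b) If $e\ge2$, if $\overline M_J$ is simple, and if $S\cup\{n\}$ misses a residue class, then $\Sp_J$ is irreducible.
\end{lem}

\pf Up to an unramified twist, $C^\infty(G/P_J,L)=\pi(\m)$. By (\ref{groth}) and (Z2), each constituent of $\pi(\m)$ with $|S|+1$ segments is a constituent of $\Sp_J$. So if $\Sp_J$ is irreducible it equals $Z(\m)$, and $\m$ is not periodic because $\Sp_J^I\ne0$.

Suppose that two rows cross, with $a<a'<b<b'$. Replacing them by $(a,b']$ and $(a',b]$ gives a multisegment $\m'\ne\m$ with $|S|+1$ segments. In the Grothendieck group $\pi(\m')\le\pi(\m)$, by reduction from characteristic zero \cite[4.6]{Ze}. So $Z(\m')$ is a second constituent of $\Sp_J$. This proves (a).

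In (b), every constituent has non-zero $I$-invariants, by (Z1) and (Z2).\eop

\begin{lem}\label{carter}
Let $e\ge2$. Then $\overline M_J$ is simple in each of the following cases.

(a) $e\nmid n$, the set $S$ is flush, and it contains all $i\equiv n$ with $0<i\le\max S$.

(b) $e\mid n$, $\ell\nmid n/e$, and $S=\{e,\dots,re\}$ with $r<\ell$.
\end{lem}

\pf Let $\lambda$ and $\mu$ be the partitions with the sets of beta numbers $\Z_{<0}\cup S\cup\{n\}$ and $\Z_{\le0}\cup S$. Then $\lambda/\mu$ is the ribbon of $S$, so its character is $A$ after a shift of the residues. The second set is stable under subtracting $e$, so $\mu$ is an $e$-core.

A column of $\lambda$ corresponds to an integer $g$ outside the first set. Its hook lengths are the $x-g$ with $x>g$ in that set. In case (a), a hook length divisible by $e$ requires $x=n$ and $g>\max S$, and such a column has one node. In case (b) the only further possibility is $g=0$, with hook lengths $e,\dots,re,n$, on which $\nu$ is constant. By (H3) the Specht module of $\lambda$ is simple.

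The core $\mu$ is built from the empty partition by repeatedly adding all addable nodes of one residue. At each step, removing these nodes from the skew shape is the operation in (H1). So $A$ is the character of a simple module, and $\overline M_J$ is simple.\eop

\begin{pro}\label{suff}
Let $e\nmid n$ and $n>e$, and suppose that all $f_k$ with $e\mid k$ are tame. Then $\overline M_J$ is simple, and $S$ or $n-S$ contains no multiple of $e$.
\end{pro}

\pf We use induction on $n$. If $f_e$ is monotone, we may assume that it decreases. Then $S$ is flush and contains $n-e$, so Lemma \ref{carter}(a) applies.

Otherwise (\ref{valley}) gives a row $(a,b]$ with $b-a>e$ such that $S\cap[1,a]$ and $(n-S)\cap[1,n-b]$ are flush. All other rows then have length at most $e$. So for $k\ge b-a$ the sequence $f_k$ has no zero, and is monotone.

Suppose $b=n$. Let $i\equiv n$ with $0<i\le a$, and put $k=n-i$. Then $f_k$ is monotone, and it decreases because $k\notin S$. Its last step gives $i\in S$. So Lemma \ref{carter}(a) applies again. The case $a=0$ is symmetric.

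Now let $0<a<b<n$.

{\it Claim: After replacing $S$ by $n-S$ if necessary, $n-b<e$, and for every multiple $k\ge b-a$ of $e$ and every $j\in S$ with $j\ge k$ we have $j-k\in S$.}

This is clear if $[b-a,n]$ contains no multiple of $e$. Otherwise let $k_0$ be the smallest one. We may assume that $f_{k_0}$ decreases. Then $n-k_0\in S$. Flush sets contain no multiple of $e$, so $n-k_0\le a$. Hence $n-b\le k_0-(b-a)<e$. For $j$ and $k$ as in the claim, monotonicity gives $j-k_0\in S\cap[1,a]$, and flushness then gives $j-k\in S$. The claim is proved.

Together with the flushness of $S\cap[1,a]$, the claim shows that $S$ contains no multiple of $e$. Put $n'=\max S$ and $S'=S-\{n'\}$. Then $e\nmid n'$ and $n'\ge b>e$. The sequences $f_k$ of $(n',S')$ are tame: for $k<b-a$ by (\ref{valley}), since $n'-b<e$, and for $k\ge b-a$ because they decrease, by the claim. By induction the module $M$ attached to $(n',S')$ is simple.

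Let $M'$ be the character of the last row $(n',n]$, which has length less than $e$. The module induced from $M\boxtimes M'$ is the reduction of
$$\ker\Bigl(N_J\longrightarrow\bigoplus_{\alpha\in S'}N_{J\cup\{\alpha\}}\Bigr).$$
It contains $\overline M_J$, because $M_J$ is a direct summand of the $\cO$-module $N_J$. By (H2), $\overline M_J$ has a simple socle of multiplicity one. By Proposition \ref{cross} and (\ref{dict}), $D_J$ is a multiple of $A$. Proposition \ref{jan}(b) and (H1) now show that $\overline M_J$ is simple.\eop

{\sc Proof of Theorem C:} Let $e\ge2$. Sufficiency follows from Theorem A if $n<e$. Otherwise it follows from Proposition \ref{suff} or Lemma \ref{carter}(b), together with Lemma \ref{rows}(b).

Conversely, let $\Sp_J$ be irreducible. By Proposition \ref{jan}(a), (\ref{dict}) and Lemma \ref{rows}(a), the hypotheses of Proposition \ref{nec} hold. This proves (a). If $n=Ne$, it shows that $S=eS_0$ with $S_0\subset\{1,\dots,N-1\}$.

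Consider the homomorphism from symmetric functions to $\mathcal A$ which sends the complete symmetric function of degree $j$ to $z(0,je)$. By (\ref{expand}) it sends the ribbon Schur function with descent set $S_0$ to $A$. It sends a Schur function $s_\kappa$ to $\det\bigl(z(-ej,e(\kappa_i-i))\bigr)_{i,j}$, where $z(a,a)=1$ and $z(a,b)=0$ for $b<a$. By the determinantal formula \cite{LM}, this is the character of the skew Specht module whose rows have the contents $(-ei,e(\kappa_i-i)]$.

A ribbon Schur function is a sum of Schur functions. Since $\overline M_J$ is simple, (H1) shows that there is only one summand. A skew Schur function is a Schur function only if its shape is a partition or a rotated partition \cite{vW}. So $S_0$ or $N-S_0$ is $\{1,\dots,r\}$. Lemma \ref{hook} now gives $v_\ell(r!)=r\,v_\ell(N)$. As $v_\ell(r!)<r$, both sides vanish. This proves (b) for $e\ge2$.

Let $e=1$. As in the proof of Theorem A, $\overline M_J$ is simple if and only if it is simple over $W$. As a $W$-module it is a reduction of the representation attached to the ribbon Schur function of $S$. So by \cite{vW} we need only consider $S=\{1,\dots,r\}$. Then $\overline M_J$ has the composition factors of $\bigwedge^r(L^n/L)$, the Specht module of $(n-r,1^r)$.

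If $r\ge\ell$, or if $r=n-1$ and $\ell\mid n$, the multisegment of rows is periodic. If $r\le n-2$ and $\ell\mid n$, the vectors with coordinate sum zero give a proper non-zero submodule of $\bigwedge^r(L^n/L)$. In these cases $\Sp_J$ is reducible.

If $r<\ell$ and $\ell\nmid n$, then $\overline M_J$ is simple by (H3). By (Z2) each constituent of $\Sp_J$ has at most $r+1\le\ell$ segments. As $\ell\nmid n$, its multisegment is not periodic, so it has non-zero $I$-invariants. Hence $\Sp_J$ is irreducible.\eop

{\bf Question:} Outside type $A$ we have not decided the irreducibility of each individual $\Sp_J$ when the condition of Theorem A fails. Suppose that $e\ge2$ and $W(q)\ne0$ in $L$. Is the necessary condition of Proposition \ref{jan}(a) then also sufficient?

\end{document}
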